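# Convergence of the Projected Gradient and Constraint Linearization Method from a Cold Start in Long-Horizon Nonlinear Model Predictive Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraint linearization lets one attack the optimization problems of nonlinear Model Predictive Control (MPC) with simple operations. Its convergence theory assumes either an accurate initial guess, or that every linearization met along the way is feasible and regular. With bounded inputs and a terminal constraint, the latter can fail even when the problem is feasible. In this paper, we prove that a long horizon removes this difficulty for two classes of underactuated plants. The first consists of controllable plants that act by isometries, such as closed quantum systems and attitude kinematics. The second consists of nonholonomic plants that satisfy the Lie algebra rank condition. The initial guess is random and depends on neither the initial state nor the target. With probability exponentially close to one, all linearizations are feasible and the terminal constraint violation decreases at a linear rate that is independent of the horizon. For isometric plants, the bounds are polynomial in the dimension and in an inverse spectral gap. For these plants, the plain projected gradient method also reaches a global minimum of every analytic terminal cost whose other critical points are strict saddles. This establishes the trap-free hypothesis of quantum control for random starts and long horizons, under amplitude bounds. Further, for periodic guesses, one iteration per period from a cold start gives exponential convergence of the closed loop. Two examples show that the guess and the structure of the plant both matter.

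## 1. Introduction

For linear MPC with input constraints, the number of gradient iterations that guarantees a given accuracy can be bounded before the controller is deployed [2]. Torrisi, Grammatico, Smith and Morari [1] carried the first-order approach over to nonlinear MPC. Their method projects a gradient step onto the linearized constraints, at a cost per iteration that is linear in the horizon. It converges to a Karush-Kuhn-Tucker (KKT) point provided that every linearization is feasible and regular. This hypothesis concerns the iterates, so it cannot be checked in advance. Indeed, it is observed in [1, §6] that the linearized terminal constraint can be infeasible while the nonlinear one is feasible.

The same gap appears elsewhere. Complexity bounds for finding KKT points under nonconvex constraints require a feasible start or a nonsingularity condition [3]. Stability results for the Real-Time Iteration (RTI) require a start close to a solution [4, 5]. Suboptimal MPC is stabilizing once a feasible input sequence is available [6], but the first such sequence has to be found. Recent certificates pass to a Koopman surrogate [7] or verify a given controller numerically [8]. The basic question is thus for which plants a local method is guaranteed to succeed from a cold start.

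Positive answers are known in special cases. Iterative linear quadratic methods converge globally when the inputs are unconstrained and the input Jacobians are everywhere surjective [9]. For driftless plants, the continuation method of Sussmann [10] is globally defined under the strong bracket generating condition [11], which excludes nontrivial singular trajectories. Gassiat and Suciu [12] start a gradient flow from a Brownian input and prove convergence for nilpotent systems of step two. Sontag [13] steers every controllable analytic driftless system by appending perturbed loops one after the other, which is a dedicated planner rather than an optimization over a fixed horizon.

In quantum control the question is known as the trap-free hypothesis. Rabitz, Hsieh and Rosenthal [14] argued that gradient methods reach the global optimum for controllable systems, assuming unconstrained inputs and a nonsingular input-to-state map. Traps were later shown to exist [15, 16]. Arenz and Rabitz [17] showed that singular inputs become rare for long times, which does not exclude that the iterates approach one. Convergence has been proved for overparameterized circuits with Haar-random layers [18].

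In this paper, we give conditions on the plant and on the guess, and none on the iterates, under which the step of [1] reaches the terminal constraint at a certified rate (Theorem 4.3). We verify them for every controllable isometric plant (Theorem 5.2) and for nonholonomic plants of arbitrary bracket depth (Theorem 5.5). Singular trajectories, traps and active input bounds are all allowed. To our knowledge, these are the first such guarantees for either class. We also obtain global optimality for terminal costs (Theorem 5.4) and a closed-loop result for the RTI from a cold start (Theorem 5.6).

The mechanism is the following. A long guess contains many blocks on which the linearized plant is controllable. If the plant does not contract along the guess, their effects on the terminal state add up. Each block then has to change by only $O(1/N)$, where $N$ is the horizon, and this is too little to destroy its controllability. The terminal state nevertheless travels a distance of order one, and the Jacobian need not stay near its initial value.

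Three ingredients are borrowed. Comparing the path length with a region of nonsingularity goes back to Polyak [19] and is common in overparameterized learning [20]. Combining a linear growth bound with Gronwall's inequality is from [10, 11]. The use of loops is from Coron [21] and Sontag [13].

The paper proceeds as follows. Section 2 states the problem and the iteration, and Section 3 the conditions on the guess. Convergence is proved in Section 4 and applied in Section 5. Section 6 discusses the limits of the results.

## 2. Constraint linearization for nonlinear MPC

We consider the plant
$$x_{k+1}=f(x_k,u_k),\qquad u_k\in U:=[-1,1]^{n_u},$$
where $f$ is twice continuously differentiable and the state lies on a complete connected Riemannian manifold $X$ of dimension $n$. For a given $x_0$, let $E(\mathbf u):=x_N$ be the terminal state produced by $\mathbf u=(u_0,\dots,u_{N-1})$. As in [1, §5.2], we eliminate the states and write the MPC problem as
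$$\min_{\mathbf u\in U^N}\ J(\mathbf u)\quad\text{s.t.}\quad g(\mathbf u):=\Phi(E(\mathbf u))-c\le 0. \tag{2.1}$$
Here $J$ is any continuously differentiable cost, $\Phi\ge0$ is continuous, and $c\ge0$.

We write $|\cdot|$ for Riemannian and Euclidean norms, $\mathrm d$ for differentials and $^*$ for adjoints. The symbols $\nabla^2$ and $D$ denote covariant Hessians and covariant derivatives along curves. On $X=\mathbb R^n$ they are the ordinary derivatives.

**Standing Assumption 2.1.** There are constants $\bar\Phi,\mu>0$ and $\zeta\ge1$ such that every $x$ with $\Phi(x)\le\bar\Phi$ has a tangent vector $\nabla\Phi(x)$ with
$$|\nabla\Phi(x)|^2\ge2\mu\,\Phi(x), \tag{2.2}$$
and, for every $C^2$ curve $\gamma:[0,1]\to X$ of length at most one with $\gamma(0)=x$,
$$\Phi(\gamma(1))\le\Phi(x)+\langle\nabla\Phi(x),\gamma'(0)\rangle+\frac\zeta2\max_{[0,1]}\big(|\gamma'|^2+|D\gamma'|\big). \tag{2.3}$$

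A positive definite quadratic form on $\mathbb R^n$ satisfies this assumption. So does
$$\Phi(x)=\tfrac12\operatorname{dist}(x,x^\star)^2 \tag{2.4}$$
whenever the sectional curvature is at least $-K$, with $K\ge0$. In this case $-\nabla\Phi(x)$ is the initial velocity of any minimizing geodesic from $x$ to $x^\star$ parameterized on $[0,1]$, and $\mu=1$. By Hessian comparison in the barrier sense [22], at distance $\rho$ from $x^\star$ the function $\Phi$ has smooth upper support functions with this gradient and with Hessian at most $1+\sqrt K\rho+o(1)$. Hence (2.3) holds with $\zeta=(1+\sqrt K)(2+\sqrt{2\bar\Phi})$, also on the cut locus.

We set $\nabla g:=\mathrm dE^*\nabla\Phi$. At an iterate $\mathbf u$, the step of [1, §3] is the Euclidean projection
$$\mathbf d:=\Pi_{\mathcal C}\big(-\alpha\nabla J(\mathbf u)\big),\qquad \mathcal C:=\{\mathbf d:\ \mathbf u+\mathbf d\in U^N,\ \ g(\mathbf u)+\nabla g(\mathbf u)^\top\mathbf d\le0\}. \tag{2.5}$$
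We call the linearization *regular* if the gradients of the constraints active at $\mathbf d$ are linearly independent.

Algorithm 1 applies this step until the terminal constraint holds. It differs from the method in [1] in that it limits $\alpha$ and backtracks on the constraint violation instead of an augmented Lagrangian. It uses none of the constants of the analysis.

> **Algorithm 1.** Cold start by constraint linearization
>
> INITIALIZE $\mathbf u\leftarrow\bar{\mathbf u}\in U^N$.
>
> WHILE $g(\mathbf u)>0$:
>
> 1. CHOOSE any $\alpha\ge0$ with $\alpha\|\nabla J(\mathbf u)\|_\infty\|\nabla g(\mathbf u)\|_1\le g(\mathbf u)$.
> 2. COMPUTE $\mathbf d$ from (2.5).
> 3. DETERMINE the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $g(\mathbf u+t\mathbf d)\le(1-\frac t2)\,g(\mathbf u)$.
> 4. UPDATE $\mathbf u\leftarrow\mathbf u+t\mathbf d$.

## 3. Proposed conditions on the initial guess

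Let $N=qm$, and split the horizon into $q$ blocks of $m$ steps. Let $F_j(x,v)$ be the state at the end of block $j$ when the block starts at $x$ and its inputs deviate from those of $\bar{\mathbf u}$ by $v\in\mathbb R^{mn_u}$. In operator norms, input deviations are measured in $\|\cdot\|_\infty$.

**Assumption 3.1 (neutral guess).** There are $L\ge1$, $r>0$ and $\beta,\kappa\ge0$ such that, for all $j$, all $x$ and all admissible $v$ with $\|v\|_\infty\le r$, and with $\eta:=\beta/q+\kappa\|v\|_\infty$:

(i) the singular values of $\mathrm d_xF_j$ lie in $[e^{-\eta},e^{\eta}]$, and $\|\nabla^2_{xx}F_j\|\le\eta$;

(ii) $\|\mathrm d_vF_j\|$, $\|\nabla^2_{xv}F_j\|$ and $\|\nabla^2_{vv}F_j\|$ are at most $L$.

In words, each block of the guess moves the state space almost isometrically. If every $f(\cdot,u)$ is an isometry, then (i) holds for every guess with $\beta=\kappa=0$.

Given $s>0$, we call block $j$ *regular* if its entries in $\bar{\mathbf u}$ lie in $(-1+r,1-r)$ and
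$$|\mathrm d_vF_j(x,v)^*\lambda|\ge s|\lambda|\qquad\text{for all }x,\ \lambda\text{ and }\|v\|_\infty\le r .$$
For a fraction $p\in(0,1]$, we define
$$b:=\frac{16L}{ps^2\sqrt\mu},\qquad B:=b\sqrt{\bar\Phi},\qquad \Omega:=(1+\beta)e^{5\kappa B},\qquad \Gamma:=e^{\Omega-1}, \tag{3.1}$$
$$\bar t:=\frac1{4\zeta\,\Omega^3\Gamma^3L^2\,(b^2+B+1)} . \tag{3.2}$$
None of these constants involves $q$. If $\beta=\kappa=0$, then $\Omega=\Gamma=1$.

**Assumption 3.2 (long horizon).** We have $\Phi(E(\bar{\mathbf u}))\le\bar\Phi$ and $q\ge5B\Omega/r$. Every run of $k\ge q/\Omega$ consecutive blocks contains at least $pk$ regular blocks.

## 4. Proof of convergence

Assumptions 3.1 and 3.2 hold throughout this section. For $\mathbf u\in U^N$, we let
$$z(\mathbf u):=q\,\|\mathbf u-\bar{\mathbf u}\|_\infty,\qquad \omega(\mathbf u):=1+\beta+\kappa z(\mathbf u).$$
Section 4.1 bounds the derivatives of $E$ in terms of $\omega$. Section 4.2 shows that $\omega$ stays bounded along the iteration.

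### 4.1. Sensitivity of the terminal state

**Lemma 4.1.** *Let $\mathbf u\in U^N$ satisfy $z(\mathbf u)\le qr$ and $\omega:=\omega(\mathbf u)\le\Omega$.*

*(i) Let $\lambda$ be a tangent vector at $E(\mathbf u)$, and let $h=(h_1,\dots,h_q):=\mathrm dE(\mathbf u)^*\lambda$. There is $w\ge|\lambda|$ such that*
$$\|h\|_\infty\le Lw,\qquad S:=\sum_{j\ \mathrm{regular}}|h_j|^2\ \ge\ \frac{ps^2q\,w^2}{e^2\omega}.$$

*(ii) Let $\mathbf d=(d_1,\dots,d_q)$, $y:=\sum_j\|d_j\|_\infty$ and $\gamma(\tau):=E(\mathbf u+\tau\mathbf d)$. At $\tau=0$,*
$$|\gamma'|\le\Gamma Ly,\qquad |\gamma'|^2+|D\gamma'|\le4\Omega\,\Gamma^3L^2y^2 .$$

*Proof.* In every block, the quantity $\eta$ of Assumption 3.1 is at most $(\omega-1)/q$.

(i) Define the costates by $\lambda_q:=\lambda$ and $\lambda_{j-1}:=\mathrm d_xF_j^*\lambda_j$. Then $h_j=\mathrm d_vF_j^*\lambda_j$. Let $w:=\max_{1\le j\le q}|\lambda_j|$. Assumption 3.1(ii) gives $\|h\|_\infty\le Lw$.

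Take a run of $k=\lceil q/\omega\rceil$ consecutive blocks that contains a maximizing index. Consecutive costates differ in norm by a factor of at most $e^{(\omega-1)/q}$, and $k-1<q/\omega$. Hence $|\lambda_j|\ge w/e$ on the whole run. The run contains at least $pq/\omega$ regular blocks, and each contributes at least $s^2w^2/e^2$ to $S$.

(ii) Let $\gamma_j(\tau)$ be the state after block $j$. The chain rule gives
$$\gamma_j'=\mathrm d_xF_j\,\gamma_{j-1}'+\mathrm d_vF_j\,d_j,$$
$$D\gamma_j'=\mathrm d_xF_j\,D\gamma_{j-1}'+\nabla^2_{xx}F_j[\gamma_{j-1}',\gamma_{j-1}']+2\nabla^2_{xv}F_j[\gamma_{j-1}',d_j]+\nabla^2_{vv}F_j[d_j,d_j].$$
Every product of consecutive factors $\mathrm d_xF_j$ has norm at most $e^{\omega-1}\le\Gamma$. The first recursion therefore yields $|\gamma_j'|\le\Gamma Ly$ for all $j$. The second yields
$$|D\gamma_q'|\le\Gamma\big[(\Omega-1)\Gamma^2L^2y^2+2\Gamma L^2y^2+Ly^2\big]\le(\Omega+2)\Gamma^3L^2y^2 .$$
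The claim follows from $\Omega+3\le4\Omega$. $\square$

### 4.2. Global convergence

The next lemma analyzes one iteration.

**Lemma 4.2.** *Let $\mathbf u\in U^N$ satisfy $g:=g(\mathbf u)>0$, $\Phi(E(\mathbf u))\le\bar\Phi$, and*
$$z(\mathbf u)\le4B\Omega,\qquad \omega:=\omega(\mathbf u)\le(1+\beta)e^{4\kappa B}. \tag{4.1}$$
*Then the linearization (2.5) is feasible and regular, the step satisfies*
$$q\|\mathbf d\|_\infty\le b\,\omega\sqrt g, \tag{4.2}$$
*and every $t\in(0,\bar t\,]$ passes the test in step 3 of Algorithm 1.*

*Proof.* Since $g\le\bar\Phi$, we have $b\omega\sqrt g\le B\omega$. Together with (4.1), this shows that every $\mathbf u'$ with $q\|\mathbf u'-\mathbf u\|_\infty\le b\omega\sqrt g$ satisfies
$$z(\mathbf u')\le5B\Omega\le qr,\qquad \omega(\mathbf u')\le\omega(1+\kappa B)\le\Omega . \tag{4.3}$$

Apply Lemma 4.1(i) with $\lambda=\nabla\Phi(E(\mathbf u))$, so that $h=\nabla g$. By (2.2), $w\ge\sqrt{2\mu g}>0$, and hence $S>0$. Let $\nu_0:=2g/S$. The choice of $\alpha$ gives
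$$\alpha\|\nabla J\|_\infty\le\frac g{\|h\|_1}\le\frac{g\|h\|_\infty}{|h|^2}\le\frac{g\|h\|_\infty}S .$$
Therefore, for all $\nu\in[0,\nu_0]$,
$$q\,\|\alpha\nabla J+\nu h\|_\infty\le\frac{3qgLw}S\le\frac{3e^2L\,\omega\,g}{ps^2w}\le b\,\omega\sqrt g . \tag{4.4}$$

Let $\mathbf d(\nu)$ be the vector $-\alpha\nabla J-\nu h$ clipped entrywise to the box $U^N-\mathbf u$. This box contains the origin, so clipping does not increase the modulus of any entry. By (4.3) and (4.4), for $\nu\le\nu_0$ no entry of a regular block reaches a bound. For every other entry $l$, the product $h_l\,\mathbf d_l(\nu)$ is nonincreasing in $\nu$, and is thus at most $\alpha\|\nabla J\|_\infty|h_l|$. Summing over all entries,
$$h^\top\mathbf d(\nu_0)\le\alpha\|\nabla J\|_\infty\|h\|_1-\nu_0S\le-g .$$
Hence $\mathcal C$ is nonempty.

Let $\nu^\star\le\nu_0$ be the least $\nu\ge0$ with $g+h^\top\mathbf d(\nu)\le0$. By continuity, either $\nu^\star=0$ or equality holds. These are the optimality conditions of the projection, so $\mathbf d=\mathbf d(\nu^\star)$, and (4.2) follows from (4.4). The linearization is regular because $h$ has a nonzero entry in a regular block, where no bound is active.

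Finally, let $t\le\bar t$ and $\gamma(\tau):=E(\mathbf u+\tau t\mathbf d)$. By (4.3), Lemma 4.1(ii) applies at every $\tau\in[0,1]$, with $y\le tb\Omega\sqrt g$. The length of $\gamma$ is at most $\Gamma LtB\Omega\le1$. Thus (2.3) and (3.2) give
$$g(\mathbf u+t\mathbf d)\le g-tg+2\zeta\Omega^3\Gamma^3L^2b^2t^2g\le(1-t/2)\,g .\qquad\square$$

We can now state the main convergence result.

**Theorem 4.3.** *Under Assumptions 3.1 and 3.2, the iterates $\mathbf u^{(i)}$ of Algorithm 1 have the following properties, for every cost $J$.*

*(i) Every linearization is feasible and regular.*

*(ii) $g(\mathbf u^{(i)})\le(1-\bar t/4)^i\,g(\bar{\mathbf u})$, where $\bar t$ does not depend on $q$.*

*(iii) The algorithm stops at, or converges to, a feasible point $\mathbf u^\infty$ of (2.1), with $\|\mathbf u^\infty-\bar{\mathbf u}\|_\infty\le4B\Omega/q$.*

*Proof.* Write $g_i:=\max\{g(\mathbf u^{(i)}),0\}$, and let $z_i,\omega_i,t_i$ denote the values at iteration $i$. We prove (4.1) by induction. It holds for $i=0$.

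Suppose that it holds at all iterations $l<i$. The line search gives $\sqrt{g_l}-\sqrt{g_{l+1}}\ge\frac14t_l\sqrt{g_l}$, so that
$$\sum_{l'\le l<i}t_l\sqrt{g_l}\le4\sqrt{g_{l'}}\le4\sqrt{\bar\Phi}\qquad\text{for all }l'<i. \tag{4.5}$$
By (4.2),
$$z_{l+1}\le z_l+b\,\omega_l\,t_l\sqrt{g_l},\qquad \omega_{l+1}\le\omega_l\big(1+\kappa b\,t_l\sqrt{g_l}\big). \tag{4.6}$$
Combining (4.5) and (4.6) gives $\omega_i\le(1+\beta)e^{4\kappa B}$ and $z_i\le4B\Omega$. The value of $\Phi$ has not increased, so Lemma 4.2 applies at iteration $i$ whenever $g_i>0$.

This proves (i). It also gives $t_i\ge\bar t/2$, which proves (ii). By (4.2) and (4.5), the steps have total length at most $4B\Omega/q$ in $\|\cdot\|_\infty$, and (iii) follows. $\square$

## 5. Application to classes of plants

In this section $\Phi$ is given by (2.4), except in Theorem 5.4.

### 5.1. Isometric plants

Let a compact connected Lie group $G$ act transitively on $X$ by isometries, and let
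$$f(x,u)=A(u)\,x, \tag{5.1}$$
where $A$ is a real analytic map from a neighborhood of $U$ to $G$. We call (5.1) *controllable* if, for some $m$, the product map $P(u_1,\dots,u_m):=A(u_m)\cdots A(u_1)$ has a surjective differential at some point of $U^m$. For semisimple groups, this follows from approximate controllability on the group.

**Lemma 5.1.** *If $G$ is semisimple and $A(U)$ generates a dense subgroup, then (5.1) is controllable.*

*Proof.* See Appendix A. $\square$

The main example is the sampled bilinear system $A(u)=\exp\big(T_s(A_0+\sum_iu_iA_i)\big)$ on $SU(d)$ or $SO(d)$, $d\geq 3$ in the latter case. Suppose that $A_0,\dots,A_{n_u}$ generate the Lie algebra. In a connected semisimple Lie group, elements near the identity generate a dense subgroup if their logarithms generate the Lie algebra [23]. Hence Lemma 5.1 applies for all small $T_s$. A single input is allowed, and the drift $A_0$ is arbitrary.

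**Theorem 5.2.** *Let (5.1) be controllable. Let $\bar u_0,\dots,\bar u_{N-1}$ be independent, with densities on $U$ bounded by $\varphi$. There are $q_0$ and $\bar t>0$, depending only on the plant and on $\varphi$, with the following property. If $N=qm$ and $q\ge q_0$, then with probability at least $1-e^{-q/8}$ the conclusions of Theorem 4.3 hold simultaneously for all $x_0$, $x^\star$, $c$ and $J$.*

*Proof.* By compactness, Assumption 3.1 holds with $\beta=\kappa=0$ and one constant $L$, for all guesses and all admissible deviations. We take $\bar\Phi=\frac12(\operatorname{diam}X)^2$.

Since $P$ is analytic and its differential is surjective somewhere, the points where it is not surjective form a null set. The remaining points of the interior of $U^m$ form an open set of full measure. Choose a compact subset $\mathcal K$ of it whose complement in $U^m$ has volume at most $\varphi^{-m}/2$. The infinitesimal action of $G$ is surjective onto every tangent space of $X$. By compactness, there are $r,s>0$ such that every block in $\mathcal K$ is regular.

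The blocks lie in $\mathcal K$ independently, each with probability at least $1/2$. By Hoeffding's inequality, at least $q/4$ of them do so with probability at least $1-e^{-q/8}$. Since $\Omega=1$, Assumption 3.2 then holds with $p=1/4$ and $q_0=5B/r$. $\square$

The guess may be uniform on $U^N$. It may also be any given sequence plus a small independent perturbation that keeps it admissible.

The constants need not grow exponentially with the dimension. Let $X=G$ carry a bi-invariant metric, scaled so that $|[\xi,\xi']|\le|\xi||\xi'|$, and let $Y(u):=\mathrm dA(u)A(u)^{-1}$. Suppose that $\ell_0\le\|Y\|_F\le\ell$ and $\|\partial Y/\partial u_i\|_F\le\ell$ on $U$, with $\ell_0>0$ and $\ell\ge1$. Draw the $\bar u_k$ independently from one law on $[-\frac12,\frac12]^{n_u}$. We say that this law has *gap* $\vartheta\in(0,1]$ if
$$\big\|\mathbb E[\operatorname{Ad}_{A(u)}Q\operatorname{Ad}_{A(u)}^*]\big\|_F\le(1-\vartheta)\|Q\|_F$$
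for all traceless symmetric operators $Q$ on the Lie algebra.

**Corollary 5.3.** *If the law has gap $\vartheta$, then the conclusion of Theorem 5.2 holds with $m=\lceil24n^2\ell^4/(\vartheta\ell_0^4)\rceil$. Both $q_0$ and $1/\bar t$ are bounded by polynomials in $n$, $n_u$, $1/\vartheta$, $\ell$, $1/\ell_0$ and $\operatorname{diam}G$.*

*Proof.* See Appendix A. $\square$

Next, we drop the terminal constraint and minimize a terminal cost. Then (2.5) with $t=1$ is the ordinary projected gradient method,
$$\mathbf u^{(i+1)}=\Pi_{U^N}\big(\mathbf u^{(i)}-\alpha\nabla J(\mathbf u^{(i)})\big),\qquad J:=\Phi\circ E . \tag{5.2}$$
The function $\Phi$ may now have saddle points, and (2.2) is not assumed.

**Theorem 5.4.** *Let (5.1) be controllable and let $\Phi$ be real analytic on $X$. Let the guess be as in Theorem 5.2 and supported in $[-1+\sigma,1-\sigma]^{Nn_u}$, with $\sigma>0$. There are $q_0,\bar\alpha>0$ such that, for every $x_0$, $q\ge q_0$ and $0<\alpha\le\bar\alpha/q$, the following holds with probability at least $1-e^{-q/8}$. The iterates (5.2) converge to a point $\mathbf u^\infty$ with*
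$$\nabla\Phi(E(\mathbf u^\infty))=0,\qquad\nabla^2\Phi(E(\mathbf u^\infty))\succeq0 .$$
*In particular, if the Hessian of $\Phi$ has a negative eigenvalue at every critical point other than the global minimizers, then $\mathbf u^\infty$ is a global minimizer of $J$.*

*Proof.* See Appendix A. $\square$

The last hypothesis holds for the expectation $\Phi(\rho)=\operatorname{tr}(O\rho)$ of an observable on a unitary orbit, which is the objective of quantum state control. Indeed, at a critical point $\rho$ commutes with $O$. Unless their eigenvalues are oppositely ordered, a plane rotation has a negative second derivative.

### 5.2. Nonholonomic plants

Let $Y_0,Y_1,\dots,Y_{n_u}$ be smooth vector fields on $X$. We assume that $Y_1,\dots,Y_{n_u}$ and their iterated Lie brackets span every tangent space. We also assume that $X$ is compact, or that all the fields are invariant under a group of isometries with compact quotient. The second case covers wheeled vehicles with trailers, which are invariant under planar motions. Let
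$$f(\cdot,u)\ \text{ be the time-one flow of }\ \varepsilon Y_0+\textstyle\sum_iu_iY_i . \tag{5.3}$$
For $\varepsilon=0$, this is a driftless plant with any sampling time and any symmetric input bounds, both absorbed in the fields. For $\varepsilon>0$, it is a plant with arbitrary drift, sampling time $\varepsilon$ and physical input bound $1/\varepsilon$.

A *palindrome* is an input sequence $(a_1,\dots,a_n,-a_n,\dots,-a_1)$. For $\varepsilon=0$, it returns every state to itself. As the guess, we concatenate palindromes whose $a_l$ are independent and uniform on $U$.

**Theorem 5.5.** *Fix $R,T>0$. There are $m$, $q_0$, $\bar t>0$ and $c_0>0$ with the following property. If $N=qm$, $q\ge q_0$ and $0\le\varepsilon\le T/N$, then with probability at least $1-e^{-c_0q}$ the conclusions of Theorem 4.3 hold simultaneously for all $c$, all $J$, and all $x_0,x^\star$ at distance at most $R$.*

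*Proof.* We first construct a regular block for $\varepsilon=0$. By Krener's lemma [24], for each $x$ there are indices $i_1,\dots,i_n$ such that the map
$$(\tau_1,\dots,\tau_n)\mapsto e^{\tau_nY_{i_n}}\circ\dots\circ e^{\tau_1Y_{i_1}}(x)$$
has rank $n$ at some point of $(-1,1)^n$. This gives a palindrome with interior entries whose differential with respect to the inputs is surjective at $x$, and hence near $x$.

Finitely many such neighborhoods cover $X$, up to the group of isometries. Concatenate the corresponding palindromes into one block, and let $m$ be its length. Each palindrome starts from the same state as the block, because the preceding ones act as the identity. The input differential of the block is therefore surjective at every $x$.

By compactness and invariance, there are $r,s>0$ such that all blocks in a neighborhood of this one are regular, for all small $\varepsilon$. The random blocks of the guess fall in this neighborhood independently, with some probability $\pi_0>0$. We set $p:=\pi_0/2$.

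A block map depends smoothly on the state, the guess, $v$ and $\varepsilon$, and it is the identity when $v=0$ and $\varepsilon=0$. By compactness and invariance again, Assumption 3.1 holds with $\eta=C(\varepsilon+\|v\|_\infty)$ for a constant $C$. Since $\varepsilon\le T/q$, we can take $\kappa=C$ and $\beta=CT$. Likewise, each block of the guess moves the state by at most $C\varepsilon$, so we can take $\bar\Phi=\frac12(R+CT)^2$.

The constants in (3.1) and (3.2) are now fixed independently of $q$. There are at most $q^2$ runs of blocks. By Hoeffding's inequality, the condition on runs in Assumption 3.2 fails with probability at most $q^2\exp(-\pi_0^2q/(2\Omega))$. The claim follows for $q_0$ large enough. $\square$

**Remark 5.1.** A single regular block that acts as the identity can be repeated, which gives a deterministic guess with $p=1$. The proof provides one for every driftless plant (5.3).

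Such a block also exists for a plant $x_{k+1}=x_kA(u_k)$ with smooth $A$ on any Lie group, with a left-invariant metric. It suffices that interior inputs reach every group element and that some interior input sequence has a surjective differential: one extends this sequence until its product is the identity. For a planar vehicle with constant speed and bounded turn rate, a full circle of at least three steps with an interior turn rate is such a block.

### 5.3. Real-Time Iteration

Suppose that the guess repeats one regular block, that $\beta=0$, and that $F(\cdot,0)$ is an isometry fixing $x^\star$. This includes the blocks of Remark 5.1, for every target. Let $c=0$.

In each period of $m$ samples, the controller performs **one** iteration of Algorithm 1, or none if $g=0$. It then applies the first block of the plan, discards that block, and appends the nominal one. The initial plan is the guess.

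**Theorem 5.6.** *Let $R>0$, $\bar\Phi=R^2/2$, $p=1$ and $q\ge5B\Omega/r$. For every $x_0$ within distance $R$ of $x^\star$, all linearizations are feasible, and the closed loop satisfies*
$$\operatorname{dist}(x_{im},x^\star)\le(1+3Lb\Omega)\,(1-\bar t/4)^{\max\{i-q,0\}/2}\operatorname{dist}(x_0,x^\star)\qquad\text{for all }i\ge0 .$$

*Proof.* Let $g_i$ and $z_i$ refer to the plan at the start of period $i$. Nominal blocks preserve the distance to $x^\star$. Hence $g_0=\frac12\operatorname{dist}(x_0,x^\star)^2$, and the shift leaves $g$ unchanged. The shift does not increase $z$ or $\omega$. Therefore (4.5), (4.6) and the induction of Theorem 4.3 remain valid, and $g_i\le(1-\bar t/4)^ig_0$.

The blocks present in period $i$ have been modified only in periods $l\ge l':=\max\{i-q,0\}$. By (4.2) and (4.5), $z_i\le4b\Omega\sqrt{g_{l'}}$. A block with deviation $v$ changes the distance to $x^\star$ by at most $L\|v\|_\infty$. Consequently,
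$$\operatorname{dist}(x_{im},x^\star)\le\sqrt{2g_i}+Lz_i\le(1+3Lb\Omega)\sqrt{2g_{l'}} .\qquad\square$$

Between the instants $im$, the state approaches the periodic orbit that the nominal block traces through $x^\star$.

## 6. Examples: limits of the results

The first example shows that a long horizon does not eliminate traps, so a condition on the guess is needed.

**Example 6.1.** Let $X=\mathbb R/2\pi\mathbb Z$ and $x_{k+1}=x_k+u_k$, which is isometric and controllable. Take $x_0=0$, $x^\star=N+1$ and $c<1/2$. Problem (2.1) is feasible for $N\ge4$. At $\mathbf u=(1,\dots,1)$, the distance to the target is one, and every small admissible change increases it. Thus, for every $N$, this point is a strict local minimizer of $g$ on $U^N$ with $g>0$, and the linearization there is infeasible.

The second example shows that controllability of all linearizations cannot replace Assumption 3.1(i).

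**Example 6.2.** Let $X=\mathbb R^2/\mathbb Z^2$ and
$$x_{k+1}=\begin{bmatrix}2&1\\1&1\end{bmatrix}x_k+\delta u_k,\qquad u_k\in[-1,1]^2 .$$
This plant is fully actuated. The first input sweeps a long segment in the expanding direction, which has irrational slope, and the last input thickens it by $\delta$. Hence every target is reachable for large $N$.

Let $e_s$ be the unit contracting eigenvector, and let $\tilde E$ be a lift of $E$ to $\mathbb R^2$. Summing a geometric series shows that $e_s^\top\tilde E$ varies by at most $5\delta$ over $U^N$.

Suppose that $\operatorname{dist}(E(\bar{\mathbf u}),x^\star)<1/2$. Along any continuous path from $\bar{\mathbf u}$ on which $g$ does not increase, $\tilde E$ stays within distance $1/2$ of one fixed lift $\tilde x^\star$ of the target. Such a path can reach a feasible point only if
$$|e_s^\top(\tilde E(\bar{\mathbf u})-\tilde x^\star)|\le5\delta+\sqrt{2c}.$$
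Therefore, for every horizon and every guess, no descent path reaches feasibility for a set of targets of area at least $\pi/4-2(5\delta+\sqrt{2c})$.

### 6.1. Computational considerations

An iteration of Algorithm 1 requires one adjoint recursion, at most $2+\log_2(1/\bar t)$ simulations, and a scalar search for $\nu^\star$. The search concerns a monotone piecewise linear function with at most $2Nn_u$ breakpoints.

To enter a terminal set $\{\Phi\le c\}$ with $0<c\le\bar\Phi$ in finite time, one runs the algorithm with level $c/2$. By Theorem 4.3, it suffices to perform
$$\big\lceil(4/\bar t)\log(2\bar\Phi/c)\big\rceil$$
iterations, whatever the horizon. This supplies the feasible sequence that suboptimal MPC requires [6].

The cost can then be reduced by a feasible descent method such as [25]. If the data are $C^\infty$ near the level set, Sard's theorem applied on each face of $U^N$ shows that, for almost every $c$, the active constraint gradients of (2.1) are independent at all feasible points.

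The results have three limitations.

- They certify feasibility, and global optimality for terminal costs. They make no optimality claim for running costs, and they allow no state constraints other than the terminal one.
- For $\kappa>0$, the bound on the horizon is exponential in $\kappa B$, and the bound on $1/\bar t$ is doubly exponential. For $\beta=\kappa=0$, the horizon is linear in the initial distance and $1/\bar t$ is polynomial.
- Mechanical systems with a potential, such as the inverted pendulum in [1], do not in general admit a neutral guess, and they are not covered.

## Appendix A. Proofs of Section 5

*Proof of Lemma 5.1.* Let $Y(u):=\mathrm dA(u)A(u)^{-1}$. Let $\mathfrak h$ be the span of the ranges of $\operatorname{Ad}_aY(u)$, over all $a\in G$ and all interior $u$. This is an ideal of the Lie algebra $\mathfrak g$. Since $G$ is compact and semisimple, the corresponding connected normal subgroup $H$ is closed.

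The image of $A(u)$ in $G/H$ has zero derivative, so it is constant. Thus $G/H$ has a dense cyclic subgroup and is abelian. Being connected and semisimple, it is trivial. Hence $\mathfrak h=\mathfrak g$.

A closed subsemigroup of a compact group is a group, so the products of values $A(u)$ with interior $u$ are dense in $G$. For an input sequence $\mathbf a$, let $P(\mathbf a)$ be its product and $V(\mathbf a)\subseteq\mathfrak g$ the range of $\mathrm dP\,P^{-1}$. The sequence that applies $u$, then $\mathbf a'$, then $\mathbf a$ has a range that contains both $V(\mathbf a)$ and the range of $\operatorname{Ad}_{P(\mathbf a)P(\mathbf a')}Y(u)$.

By density, the latter ranges span $\mathfrak h=\mathfrak g$ as $u$ and $\mathbf a'$ vary. Thus the dimension of $V$ can be increased as long as $V\ne\mathfrak g$. $\square$

*Proof of Corollary 5.3.* Write $Y_k:=Y(\bar u_k)$ and $\mathcal A_kQ:=\operatorname{Ad}_{A(\bar u_k)}Q\operatorname{Ad}_{A(\bar u_k)}^*$. The Gramian of $\mathrm dP\,P^{-1}$ for one block is $W_m$, where
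$$W_k=\mathcal A_kW_{k-1}+Y_kY_k^*,\qquad W_0=0 .$$
Its trace is at least $m\ell_0^2$. Its tra-free part obeys $Z_k=\mathcal A_kZ_{k-1}+X_k$, with $\|X_k\|_F\le\ell^2$. The map $\mathcal A_k$ is orthogonal, and $(\mathcal A_k,X_k)$ is independent of $Z_{k-1}$.

The gap gives $\|\mathbb EZ_k\|_F\le\ell^2/\vartheta$. Therefore
$$\mathbb E\|Z_k\|_F^2\le\mathbb E\|Z_{k-1}\|_F^2+2\ell^2\|\mathbb EZ_{k-1}\|_F+\ell^4\le\mathbb E\|Z_{k-1}\|_F^2+3\ell^4/\vartheta .$$
By Markov's inequality and the choice of $m$, with probability at least $1/2$,
$$\lambda_{\min}(W_m)\ge\frac{m\ell_0^2}n-\ell^2\sqrt{\frac{6m}\vartheta}\ge\frac{m\ell_0^2}{2n}=:4s^2 .$$

The operator $\mathrm dP\,P^{-1}$ is a sum of $m$ terms of the form $\operatorname{Ad}_aY(u_k)$, so its norm is at most $mn_u\ell$. Differentiating it produces derivatives of $Y$ and pairwise brackets of these terms, of total norm at most $2(mn_u\ell)^2$. The covariant derivative of a bi-invariant metric adds half a bracket.

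Hence $L:=3(mn_u\ell)^2$ is admissible in Assumption 3.1, and it is a Lipschitz constant of $\mathrm dP\,P^{-1}$. With $r:=\min\{1/4,s/L\}$, each block is regular with probability at least $1/2$. The curvature is nonnegative, so $\zeta=2+\operatorname{diam}G$. We conclude as in Theorem 5.2, using (3.1) and (3.2) with $\Omega=\Gamma=1$. $\square$

*Proof of Theorem 5.4.* Take $L,r,s$ from the proof of Theorem 5.2, and decrease $r$ so that $r<\sigma$. We work on the event that at least $q/4$ blocks are regular.

Let $\zeta\ge1$ bound $|\nabla\Phi|$ and $\|\nabla^2\Phi\|$ on $X$. The computation in Lemma 4.1(ii) is valid on all of $U^N$, with $\Omega=\Gamma=1$ and $y\le\sqrt q\,|\mathbf d|$. It gives $\|\nabla^2J\|\le4\zeta L^2q$. We set $\bar\alpha:=1/(8\zeta L^2)$, so that $\alpha\|\nabla^2J\|\le1/2$.

*One step.* Suppose that $\|\mathbf u^{(i)}-\bar{\mathbf u}\|_\infty\le r/2$, and let $\varrho:=|\nabla\Phi(E(\mathbf u^{(i)}))|$. All costates have norm $\varrho$, so
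$$\|\nabla J\|_\infty\le L\varrho,\qquad|\nabla J|^2\ge qs^2\varrho^2/4. \tag{A.1}$$
The step has size at most $1/(8q)$, which is below $r/2$ for large $q$. Hence the projection is inactive. Writing $J_i:=J(\mathbf u^{(i)})$, the descent lemma gives
$$\Delta:=J_i-J_{i+1}\ge\alpha qs^2\varrho^2/8 .$$
If $\varrho=0$, the iteration is stationary. Otherwise,
$$q\|\mathbf u^{(i+1)}-\mathbf u^{(i)}\|_\infty\le q\alpha L\varrho\le\min\Big\{\frac{8L\Delta}{s^2\varrho},\ \frac{\sqrt\Delta}s\Big\}. \tag{A.2}$$

*Total length.* By the Łojasiewicz inequality [26] and compactness, $\Phi$ has finitely many critical values. Moreover, there are $c_1>0$ and $\theta\in[\frac12,1)$ such that $|\nabla\Phi|\ge c_1\chi(\Phi)^\theta$ on $X$, where $\chi(a)$ is the distance from $a$ to the set of critical values.

If $\Delta\le\chi(J_i)$, then $\chi\le2\chi(J_i)$ on $[J_{i+1},J_i]$, and we use the first bound in (A.2). If $\Delta>\chi(J_i)$, then $\chi\le2\Delta$ on that interval, and we use the second bound together with $\sqrt\Delta\le\mathrm{const}\cdot\Delta^{1-\theta}$. In both cases,
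$$q\|\mathbf u^{(i+1)}-\mathbf u^{(i)}\|_\infty\le C\int_{J_{i+1}}^{J_i}\chi(a)^{-\theta}\,\mathrm da,$$
with $C$ independent of $q$, $\alpha$ and $i$.

Let $C_\Phi:=C\int_{\min\Phi}^{\max\Phi}\chi^{-\theta}$, which is finite. If $q\ge2C_\Phi/r$, induction shows that all iterates stay within $r/2$ of the guess and that their path has finite length. They converge to an interior point $\mathbf u^\infty$ with $\nabla J(\mathbf u^\infty)=0$. By (A.1), $\nabla\Phi(E(\mathbf u^\infty))=0$.

*Saddle points.* At the limit, $\nabla^2J=\mathrm dE^*\,\nabla^2\Phi\,\mathrm dE$, and $\mathrm dE$ is surjective. A negative eigenvalue of $\nabla^2\Phi$ would thus make $\mathbf u^\infty$ a strict saddle of $J$.

We exclude this by the argument of [27]. The map $\mathbf u\mapsto\mathbf u-\alpha\nabla J(\mathbf u)$ is a local diffeomorphism on the interior of $U^N$. By the center-stable manifold theorem, each strict saddle has a neighborhood in which the points whose forward orbit never leaves it form a null set. Countably many such neighborhoods cover the strict saddles, and preimages of null sets under a local diffeomorphism are null. Since the guess has a density, interior convergence to a strict saddle has probability zero. $\square$
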